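# Exact Roughness Amplitude and Effective Mass of the Edwards-Wilkinson Model on Small-World Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The roughness of an Edwards-Wilkinson surface measures how well a network synchronizes. On a ring with a density $p$ of random links, the squared width scales as $1/p$ and the effective mass as $p^2$. The diagrammatic expansion has no small parameter there, and the two coefficients have been known only from uncontrolled approximations. We determine both exactly, in terms of the decaying solution of $s\phi''=\phi-\phi^3$ with $\phi(0)=1$. We prove that the squared width is self-averaging and equals $A/p+B+o(1)$, where $A=\int_0^\infty\phi^2ds=0.5245\pm0.0001$, and that it lies between $A/p-1/6$ and $A/p+3/5$ for every $p>0$. The zero-momentum self-energy is asymptotically $(0.886\pm0.002)\,p^2$. We also obtain the scaling form of the propagator and the law of the local roughness, and prove the asymptotic behavior predicted for $d\ge2$.

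---

Adding a few random links to a regular lattice produces a small-world (SW) network [1,2], and usually drives an interacting system on it toward mean-field behavior. The Edwards-Wilkinson (EW) model [3] is an exception. It violates the mean-field criterion of Hastings [4] in one dimension and is marginal in two. The model is also of practical interest. It is the linearized description of the time horizon in parallel simulations [5], and its squared width is half the mean two-point resistance of a large network [6].

Kozma, Hastings, and Korniss [7] studied two versions of the problem by impurity-averaged perturbation theory. In the "hard" version, a uniformly random perfect matching gives every site one link of strength $p$. For $d=1$ they found the self-energy $\Sigma_{\rm hard}=p-p^{3/2}/2+\dots$. In the "soft" version, each pair among the $N$ sites receives a unit link independently with probability $p/N$. Here infinitely many diagrams contribute at the same order, so they obtained $\Sigma_{\rm soft}\propto p^2$ and left the coefficient and the corrections open.

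The single-link diagrams alone give $\Sigma_{\rm soft}=p^2$ and a squared width $1/(2p)$. The best refinement we know of is Hastings' expansion in $\epsilon=2-d$ [8]. Evaluated at $d=1$, it gives $(1/2+5/256+\dots)/p$ for the squared width and $(1/32+\dots)/p^2$ for the variance of the local roughness, with no estimate of the error. Later work [6,9] builds on the same scaling forms. Replica equations for the spectrum are also available, and have been treated by approximate and numerical methods [10,11].

In this Letter we solve the sparse limit without an expansion. We reduce the network to a random tree of resistors, whose conductance obeys an ordinary differential equation. Related equations were used by Frisch and Lloyd for random scatterers on a line [12], by Stinchcombe for the diluted Bethe lattice [13], and by Curien and Le Gall for critical random trees [14].

The model is

$$\partial_th_i=-\sum_j\Gamma_{ij}h_j+\eta_i(t),\tag{1}$$

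where $\eta_i$ is Gaussian white noise of variance 2. The matrix $\Gamma$ is the Laplacian $\Gamma^o$ of a periodic $d$-dimensional cubic lattice plus the Laplacian of the random links. Let $\lambda_k$ be its nonzero eigenvalues, and let the propagator $G$ be its inverse on the complement of the zero mode. In the stationary state

$$\langle w^2\rangle_N=\frac1N\sum_iG_{ii}=\frac1N\sum_{k=1}^{N-1}\frac1{\lambda_k}.\tag{2}$$

We write $[\dots]$ for the disorder average and set $W(p)=\lim_{N\to\infty}[\langle w^2\rangle_N]$. The zero-momentum self-energy is defined by $1/\Sigma=\sum_j\lim_{N\to\infty}[G_{0j}]$.

Our main results concern the soft network in $d=1$. Let $\phi$ be the unique smooth solution, with $\phi'<0$, of

$$s\phi''=\phi-\phi^3,\qquad\phi(0)=1,\qquad\phi(\infty)=0.\tag{3}$$

Put $A=\int_0^\infty\phi^2ds$, and let $B<3/5$ be the constant in Eq. (19) below. We prove that

$$\frac Ap-\frac16\le W(p)\le\frac Ap+B\quad\text{for all }p>0,\qquad\lim_{p\to0}\Big(W(p)-\frac Ap\Big)=B.\tag{4}$$

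Next, let $H=-\partial_s\,s\,\partial_s+1-\phi^2$, with scalar product $(f_1,f_2)=\int_0^\infty f_1f_2\,ds$. As $p\to0$ with $pj\to x$,

$$p[G_{0j}]\to(\phi,e^{-|x|H}\phi),\qquad\frac{\Sigma_{\rm soft}}{p^2}\to\sigma=\frac1{2(\phi,H^{-1}\phi)}.\tag{5}$$

The two coefficients satisfy

$$0.5244<A<0.5246,\qquad0.884<\sigma<0.888.\tag{6}$$

We begin with the limit $N\to\infty$, for both versions and any $d$. It rests on the estimate

$$\sup_N\Big[\frac1N\sum_k\lambda_k^{-2}\Big]<\infty\qquad(p>0\text{ fixed}),\tag{7}$$

which we prove at the end, where we discuss the spectrum.

With probability tending to one, the links met within a fixed graph distance of site 0 all lead to distant, unexplored parts of the lattice. The neighborhood of 0 therefore converges in law to that of the root of a tree of lattices $T$ (compare [15,16]). In the soft version, $T$ is a copy of $\mathbb Z^d$ in which each site carries an independent Poisson($p$) number of links, each leading to the root of an independent copy of $T$. In the hard version, each site of each lattice has exactly one link. For the same reason, the neighborhoods of two randomly chosen sites become independent.

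Let $P$ project out the zero mode and let $\omega>0$. The matrix $G-P(\Gamma+\omega)^{-1}$ is nonnegative definite, with trace at most $\omega\sum_k\lambda_k^{-2}$. By Eq. (7) and translation invariance, each of its entries has mean absolute value $O(\omega)$, uniformly in $N$. Dropping $P$ changes an entry by $1/(N\omega)$.

Now $(\Gamma+\omega)^{-1}_{0j}$ is the mean time spent at $j$ by a walker started at 0 and killed at rate $\omega$. Since the uniform distribution is stationary, the walker makes at most $(2d+p)/\omega$ jumps on disorder average. Stopping it when it leaves the ball of graph radius $r$ therefore costs at most $(2d+p)/(\omega^2r)$ on average. What remains is a bounded function of that ball.

Letting $N\to\infty$, $r\to\infty$, and $\omega\to0$ in turn, we find that $G_{0j}$ converges in law, together with its mean, to the Green's function of $T$. The asymptotic independence of two balls shows that $\langle w^2\rangle_N\to W(p)$ in mean, so the width is self-averaging.

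From now on $G$ refers to $T$. Thus $G_{0j}$ is the potential at $j$ when a unit current flows from the root to infinity, $G_{00}$ is the resistance to infinity, and $W=[G_{00}]$. We use Thomson's principle [17] in the following form. If $I$ is the unit current and $r_b$ are the edge resistances, every unit flow $\theta$ from the root to infinity has energy

$$\sum_br_b\theta_b^2=G_{00}+\sum_br_b(\theta_b-I_b)^2.\tag{8}$$

For the hard network, $T$ is not random, and the standard calculation for free products [18] applies. Each link, with the branch behind it, connects its site to ground through the same conductance $\Sigma>0$. With $g(\Sigma)=(\Gamma^o+\Sigma)^{-1}_{00}$, the series and parallel laws give

$$W=g(\Sigma),\qquad\frac1\Sigma=\frac1p+\frac1{1/W-\Sigma}.$$

For $d=1$ we have $g=1/\sqrt{\Sigma(\Sigma+4)}$, so $t=\Sigma W$ solves $(4+2p)t^2+pt=p$. Hence

$$\Sigma_{\rm hard}=\frac{8p}{8+3p+\sqrt{9p^2+16p}}=p-\tfrac12p^{3/2}-\tfrac18p^2+\dots,\tag{9}$$

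which sums the series of Ref. [7].

For the soft network in $d=1$ we first solve a continuum tree $\mathcal T$. Take a line of unit resistance per length, rooted at its origin. At each point of a unit-rate Poisson process on the line, glue the root of an independent copy of $\mathcal T$. We call these points junctions. Together with the root, they cut the lines into arcs $a$ with independent exponential lengths $L_a$ of mean one.

The conductance $X$ from the root to infinity through one half-line satisfies

$$\frac1X=L+\frac1Z,\qquad Z=X_1+X_2+X_3.\tag{10}$$

Here $L$ is the length of the first arc, and the $X_k$ are independent copies of $X$, with $X_2$ and $X_3$ belonging to the new line.

Splitting the current equally at each junction gives a flow in which the $3^n$ arcs of generation $n$ each carry $3^{-n}$. By Thomson's principle and Minkowski's inequality, all moments of $1/X$ are finite. Also $X\le\min(1/L,Z)$, so $\Pr(X>t)\le(3/t)\Pr(X>t/3)$. Iterating this shows that all moments of $X$ are finite. The function $\phi(s)=[e^{-sX}]$ is therefore smooth on $[0,\infty)$, and it decays, with its derivatives, faster than any power.

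At fixed $Z$ we have $\partial_LX=-X^2$, and hence

$$\partial_Le^{-sX}=s\,\partial_s^2e^{-sX}.\tag{11}$$

Multiply by $e^{-L}$, integrate by parts over $L$, and average over $Z$. The left side becomes $[e^{-sX}]-[e^{-sZ}]=\phi-\phi^3$, which gives Eq. (3). The resistance of $\mathcal T$ is $R=1/(X_1+X_2)$ in law, so

$$[e^{-s/R}]=\phi^2,\qquad[R]=A,\qquad[R^2]=M\equiv\int_0^\infty s\phi^2ds.\tag{12}$$

To show that Eq. (3) determines $\phi$, and to bound it, we use the sliding method [19]. Let $u_\pm$ decrease strictly from 1 to 0 on $[0,\infty)$, with nonzero slopes at 0. Assume they are smooth, except that $u_-'$ may jump upward at one point. We claim that

$$su_-''\ge u_--u_-^3\quad\text{and}\quad su_+''\le u_+-u_+^3\quad\text{imply}\quad u_-\le u_+.\tag{13}$$

Define $s_0$ by $u_+(s_0)=1/2$. Let $\kappa\ge1$ be the smallest number for which $\Delta(s)=u_+(s)-u_-(\kappa s)\ge0$ on $[0,s_0]$. It exists because the initial slopes are finite and nonzero. With $U(t)=t-t^3$ we have

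$$s\Delta''\le U(u_+(s))-\kappa\,U(u_-(\kappa s)).$$

A minimum of $\Delta$ cannot lie at the kink. Since $U$ increases on $[0,1/2]$, there is no negative minimum beyond $s_0$, so $\Delta\ge0$ everywhere.

If $\kappa>1$, minimality forces either a zero of $\Delta$ in $(0,s_0]$ or $\Delta'(0)=0$. At such a zero, $s\Delta''\le(1-\kappa)U(u_+)<0$. In the second case, $\Delta''(0)\le2(1-\kappa)|u_+'(0)|<0$. Both contradict $\Delta\ge0$. This proves Eq. (13), and with it uniqueness.

We now evaluate $A$ and $M$. Put $A_4=\int\phi^4ds$ and $M_4=\int s\phi^4ds$. Multiply Eq. (3) in turn by $\phi$, $s\phi$, $\phi'$, $s\phi'$, and $s^2\phi'$, and integrate by parts. Solving the five resulting linear relations gives

$$A=\tfrac13+\tfrac56A_4,\qquad M=\tfrac35A+\tfrac45M_4,\tag{14}$$

$$\int\phi'^2ds=\tfrac12,\qquad\int s\phi'^2ds=\tfrac15A+\tfrac1{10},\qquad\int s^2\phi'^2ds=\tfrac14(A+M).\tag{15}$$

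It thus suffices to integrate the rapidly decaying function $\phi^4$.

As a trial function take $u=1/v$, where $v=\sum_{n=0}^5v_ns^n$ and $v_0=1$. Then $su''-u+u^3=v^{-3}\sum_{n=1}^{10}D_ns^n$, with

$$D_n=\sum_{i+j=n+1}j(2i-j+1)v_iv_j-\sum_{i+j=n}v_iv_j.$$

Given $v_1$, the conditions $D_1=\dots=D_4=0$ fix $v_2,\dots,v_5$ successively. Table I lists two choices.

*TABLE I. The two trial polynomials. The values of $v_1$ are exact. The other entries are rational numbers determined by $v_1$, shown rounded.*

| | upper bound on $\phi$ | lower bound on $\phi$ |
|---|---|---|
| $v_1$ | 1.259 | 1.25925 |
| $v_2$ | 0.32608100 | 0.32646056 |
| $v_3$ | 0.03766215 | 0.03799018 |
| $v_4$ | 0.00217304 | 0.00236021 |
| $v_5$ | 0.00009649 | 0.00016750 |
| $D_5$ | $-4.5\times10^{-4}$ | $1.0\times10^{-4}$ |
| $D_6$ | $-5.7\times10^{-5}$ | $2.7\times10^{-4}$ |
| $D_7$ | $-8.6\times10^{-6}$ | $3.9\times10^{-5}$ |
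| $D_8$ | $-1.9\times10^{-6}$ | $6.8\times10^{-7}$ |
| $D_9$ | $-1.4\times10^{-7}$ | $5.1\times10^{-8}$ |
| $D_{10}$ | $-9.3\times10^{-9}$ | $-2.8\times10^{-8}$ |
| $\sum_{k=1}^{16}v(k/4)^{-4}$ | 0.518753 | 0.518398 |
| $\sum_{k=1}^{16}k\,v(k/4)^{-4}$ | 0.89988 | 0.89857 |

For the first polynomial all $D_n\le0$, so $\phi\le1/v$ by Eq. (13). For the second, $D_7>9^3|D_{10}|$, so $\sum_nD_ns^n\ge0$ on $[0,9]$. Beyond $s=9$ we continue $u$ continuously as a multiple of $s^{1/5}e^{-2\sqrt s}$, for which

$$su''/u=1+\frac1{10\sqrt s}-\frac4{25s}\ge1.$$

At $s=9$ the quantity $-su'/u$ drops from $2.816\ldots$ to $2.8$, so $u'$ jumps upward. Equation (13) then gives $\phi\ge1/v$ on $[0,9]$. In particular, $m=-\phi'(0)$ lies between $1.259$ and $1.25925$.

For the first polynomial, $sv'/v$ is increasing and exceeds $7/4$ at $s=4$. Thus $\phi^4<2.38\times10^{-5}(4/s)^7$ for $s\ge4$. Adding these tails to the sums in Table I, we find

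$$0.51839<\sum_{k\ge1}\phi(k/4)^4<0.51882,\qquad0.8985<\sum_{k\ge1}k\,\phi(k/4)^4<0.9012.\tag{16}$$

To pass from sums to integrals, write $\phi^4=[e^{-sS}]$, where $S$ is a sum of four independent copies of $X$. Then $A_4=[1/S]$ and $M_4=[1/S^2]$. Summing the geometric series gives

$$\begin{aligned}\frac18+\frac14\sum_{k\ge1}\phi(k/4)^4&=\Big[\frac18\coth\frac S8\Big]=A_4+\frac{[S]}{192}-\frac{[S^3]}{184320}+\frac{\vartheta\,[S^5]}{123863040},\\\frac1{16}\sum_{k\ge1}k\,\phi(k/4)^4&=\Big[\frac1{64\sinh^2(S/8)}\Big]=M_4-\frac1{192}+\frac{\vartheta'[S^2]}{61440},\end{aligned}\tag{17}$$

with $\vartheta,\vartheta'\in[0,1]$. These remainder bounds follow term by term from $\coth y=1/y+\sum_{n\ge1}2y/(y^2+\pi^2n^2)$ and its derivative.

Expanding Eq. (3) at $s=0$ gives the moments:

$$\begin{aligned}{}[S]&=4m,\qquad[S^2]=8m+12m^2<29.2,\\ [S^3]&=8m+84m^2+24m^3\in(191.1,\,191.2),\\ [S^5]&=\tfrac83m+708m^2+3628m^3+1320m^4<11700.\end{aligned}$$

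Hence $0.22930<A_4<0.22952$ and $0.0608<M_4<0.0616$. Equation (14) now yields the bounds on $A$ in Eq. (6), as well as

$$0.3632<M<0.3641,\qquad0.088<M-A^2<0.089.\tag{18}$$

The constant $B$ accounts for the resistance of the links, which $\mathcal T$ neglects. Send a unit current from the root of $\mathcal T$ to infinity. Let $I_a$ be its value on arc $a$, and let $I_e$ be the current that changes lines at junction $e$. We define $B=[\sum_eI_e^2]$.

To calculate it, hold the end of a half-line at unit potential. Let $\beta_n\le nX^2$ be the sum of the squared junction currents in the first $n$ generations. In the notation of Eq. (10),

$$\beta_{n+1}=(X/Z)^2\big\{\beta_n^{(1)}+\beta_n^{(2)}+\beta_n^{(3)}+(X_2+X_3)^2\big\}.$$

The function $sX^2e^{-sX}=\partial_Le^{-sX}$ also obeys Eq. (11). The same integration by parts therefore shows that $\chi_n=s[\beta_ne^{-sX}]$, which vanishes at $0$ and $\infty$, satisfies

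$$-s\chi_{n+1}''+\chi_{n+1}=3\phi^2\chi_n+s\phi\,(\phi^2)'',\qquad\chi_0=0.$$

By Eq. (3), the function $\psi=\phi-\phi^3$ satisfies

$$-s\psi''+\psi=3\phi^2\psi+s\phi\,(\phi^2)''+2\phi E,\qquad E=2s\phi'^2-\phi^2+\phi^4.$$

Here $E(0)=E(\infty)=0$ and $E'=2\phi'(\phi'+\phi)$. Since $\phi$ is log-convex, $E'$ can change sign only from positive to negative, so $E\ge0$. The maximum principle and induction give $\chi_n\le\psi$. Thus $\chi_n$ increases to the smallest nonnegative solution $\chi$, vanishing at both ends, of the linear equation below. Joining two half-lines and using $R^2=\int_0^\infty se^{-s/R}ds$, we obtain

$$B=2\int_0^\infty\phi\chi\,ds,\qquad-s\chi''+(1-3\phi^2)\chi=s\phi\,(\phi^2)''.\tag{19}$$

In particular $B\le2(A-A_4)<3/5$.

We can now return to the lattice and prove Eq. (4). Stretch $\mathcal T$ by the factor $1/p$ and divide each line into unit cells, with an independent uniform offset on each line. Replace each cell by a site, each cell boundary by a bond, and each junction by a unit link. The result has exactly the law of $T$. Given $\mathcal T$, the number $n_a$ of cell boundaries in arc $a$ has mean $L_a/p$. Given $T$, the root and the link ends are independent and uniform within their cells.

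The current $I$ defines a unit flow on $T$, so

$$G_{00}\le\sum_an_aI_a^2+\sum_eI_e^2.\tag{20}$$

Averaging gives $W\le A/p+B$.

Conversely, the unit current $\theta$ of $T$ defines a unit flow on the stretched tree. Suppose the links and the source inject currents $q_k$ into a cell, with total $Q$. Let $\theta_l$ and $\theta_r=\theta_l+Q$ be the currents at the two boundaries of the cell. Averaged over the injection points, the energy in the cell is

$$\int_0^1\Big\{(\theta_l+tQ)^2+t(1-t)\sum_kq_k^2\Big\}dt=\frac{\theta_l^2+\theta_r^2}2-\frac{Q^2}6+\frac16\sum_kq_k^2.$$

Each link has two ends, and the source has $q=1$. Summing over cells and applying Eq. (8) to the stretched tree gives the identity

$$W=\frac Ap-\frac16+\frac1p\Big[\sum_aL_a(\theta_a-I_a)^2\Big]+\frac23\Big[\sum_e\theta_e^2\Big]+\frac16\Big[\sum_{\rm cells}Q^2\Big].\tag{21}$$

The lower bound in Eq. (4) follows at once.

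Together with the upper bound, Eq. (21) also gives $[\sum_aL_a(\theta_a-I_a)^2]\le p(B+1/6)$. As $p\to0$, therefore, $\theta\to I$ in probability on each arc and at each junction. The root and any finite set of link ends are alone in their cells with probability tending to one. By Fatou's lemma,

$$\liminf_{p\to0}\,(W-A/p)\ge-\tfrac16+\tfrac23B+\tfrac16(1+2B)=B.$$

This completes the proof of Eq. (4).

The same coupling gives the law of the local roughness. Multiply Eq. (20) by $p$. The lower limit of the right side is at least $R$, and the means of both sides tend to $[R]$. Hence $pG_{00}\to R$ in mean, and the limiting law is given by Eq. (12). By Eq. (18), its variance is nearly three times the leading $\epsilon$-expansion value $1/32$.

Next we prove Eq. (5). The difference $G_{00}-G_{0j}$ is the potential drop along finitely many arcs, and $0\le G_{0j}\le G_{00}$. So $pG_{0j}$ converges in mean to the potential at $x$ in $\mathcal T$. For $x\ge0$ that potential is $RV(x)$, where $V(x)$ is the potential on the right half-line when its end is held at 1. Its mean is $\int\phi(s)F(x,s)\,ds$, with $F=[V(x)e^{-sX}]$.

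Extend the half-line to the left by $dx$. This multiplies $V$ by $1-X\,dx$ and lowers $X$ by $X^2dx$. With probability $dx$ it also adds to $X$ an independent copy of $1/R$. Therefore

$$\partial_xF=\big[V(sX^2-X+\phi^2-1)e^{-sX}\big]=-HF,\qquad F(0,s)=\phi(s).$$

With $s=|y|^2/4$ and $y\in\mathbb R^2$, the operator $\partial_s\,s\,\partial_s$ is the planar Laplacian on radial functions, and this fixes the domain of $H$. Bounded solutions of this heat equation are unique. Hence $F=e^{-xH}\phi$, which is the first part of Eq. (5).

To sum over $j$ we need a bound that is uniform in $p\le1$. For $j>0$,

$$G_{0j}=G_{00}\prod_{i=1}^j(1+Y_i)^{-1},$$

where $Y_i$ is the conductance from $i$ to infinity with the bond $(i-1,i)$ cut. The factor $G_{00}$ is at most the resistance through the left half-line, which is independent of the product and has mean $O(1/p)$.

Divide the right half-line into blocks of $\lceil1/p\rceil$ sites. Independently, and with probability at least $1-e^{-1/2}$, each block contains a link whose branch has total resistance at most $1+2W$. In that case $1/Y_i=O(1/p)$ throughout the preceding block, and the product drops there by a fixed factor. Thus $p[G_{0j}]\le Ce^{-cp|j|}$, with constants $C,c>0$ independent of $p$. Dominated convergence gives the second part of Eq. (5).

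It remains to bound $\sigma$. Let $K=-\partial_s\,s\,\partial_s\ge0$. Differentiating Eq. (3) shows that $K+1-3\phi^2$ annihilates the positive function $-\phi'$, so this operator is nonnegative. Consequently

$$H=\tfrac13(K+1-3\phi^2)+\tfrac23(K+1)\ge\tfrac23.$$

For a trial function $f$ with residual $\rho=\phi-Hf$, it follows that

$$0\le(\phi,H^{-1}\phi)-\{2(\phi,f)-(f,Hf)\}=(\rho,H^{-1}\rho)\le\tfrac32(\rho,\rho).$$

Take $f=(0.97+0.15s)\phi$. From $H\phi=-\phi'$, $H(s\phi)=-\phi-3s\phi'$, and Eq. (15),

$$\begin{aligned}2(\phi,f)-(f,Hf)&=1.7945A+0.255M-0.47045\in(0.5632,\,0.5638),\\(\rho,\rho)&=1.030225A+0.050625M-0.55775<0.00114.\end{aligned}$$

This proves the bounds on $\sigma$ in Eq. (6). Since $1/(2\sqrt\sigma)>0.530>A$, the relation $W\simeq1/(2\sqrt\Sigma)$, which assumes a momentum-independent self-energy, is not exact even as $p\to0$.

For the soft network in $d\ge2$, the self-consistent theory was argued to be asymptotically correct [7,8]. We prove this for the width by showing that, in any dimension and for $0<\delta<1$,

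$$g(\Sigma_+)\le W(p)\le g(\Sigma_-),\qquad\Sigma_+=\Big[\frac p{1+g(p)+G_{00}}\Big],\quad\Sigma_-=\frac{(1-\delta)p}{1+W(p)+W(\delta p)}.\tag{22}$$

Below, $\gamma_i=(\Gamma^o+\Sigma)^{-1}_{0i}$ and $g=\gamma_0$, with $\Sigma$ equal to the relevant one of $\Sigma_\pm$.

For the upper bound, mark each link of the root lattice with probability $1-\delta$. The number $\nu_i$ of marked links at $i$ is Poisson with mean $p'=(1-\delta)p$. The gradient of $\gamma$ carries a unit current from the root and deposits $\Sigma\gamma_i$ at $i$. Send $\Sigma\gamma_i/p'$ through each marked link at $i$, and on through its branch. Send the remainder, $\Sigma\gamma_i(1-\nu_i/p')$, along the unit current from $i$ to infinity in the network without the marked links.

That unit current has mean energy at most $W(\delta p)$, by monotonicity. The remainders are centered, independent of each other, and independent of that network, so all cross terms average to zero. The mean energy of the whole flow is therefore at most

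$$\gamma\cdot\Gamma^o\gamma+\frac{\Sigma^2\|\gamma\|^2}{p'}\{1+W(p)+W(\delta p)\}=\gamma\cdot(\Gamma^o+\Sigma)\gamma=g(\Sigma_-).$$

For the lower bound we use Feynman's variational argument [20]. Each link grounds its site through an independent conductance $z$, distributed as $1/(1+G_{00})$. Give closed lattice paths from the root, of duration $t$, the weight $e^{-\Sigma t}dt/g$ relative to the free walk. Denote this normalized average by $\langle\dots\rangle_\Sigma$, and the time spent at $i$ by $\tau_i$. The Feynman-Kac formula and the Poisson average give

$$W=g\,\Big\langle\exp\Big(\Sigma t-p\sum_i[1-e^{-z\tau_i}]\Big)\Big\rangle_\Sigma.$$

Here $\langle t\rangle_\Sigma=\|\gamma\|^2/g$, and the resolvent formula for one impurity gives $\langle1-e^{-z\tau_i}\rangle_\Sigma=\gamma_i^2/\{g(g+1/z)\}$. Since $\Sigma_+\le p$, we have $g\ge g(p)$, so the mean of the exponent is nonnegative. Jensen's inequality gives $W\ge g(\Sigma_+)$.

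In $d=2$ the lattice propagator is $g(\Sigma)=(4\pi)^{-1}\ln(32/\Sigma)+O(\Sigma|\ln\Sigma|)$. Put $\Lambda=\ln(1/p)$. The tree contains its one-dimensional counterpart, so $W=O(1/p)$. Applying the upper bound twice with $\delta=1/2$ improves this first to $O(\Lambda)$ and then to $W\le\Lambda/4\pi+O(\ln\Lambda)$. With $\delta=1/\Lambda$ we then get $\Sigma_-\ge(2\pi p/\Lambda)\{1-O(\ln\Lambda/\Lambda)\}$.

On the other hand, with probability $1-O(\Lambda^{-2})$ there is no link within distance $p^{-1/2}/\Lambda$ of the root. Grounding the boundary of that disk gives $G_{00}\ge\Lambda/4\pi-O(\ln\Lambda)$, and hence the matching upper bound on $\Sigma_+$. Therefore

$$W(p)=\frac1{4\pi}\ln\frac{16\ln(1/p)}{\pi p}+O\Big(\frac{\ln\ln(1/p)}{\ln(1/p)}\Big)\qquad(d=2).\tag{23}$$

For $d\ge3$, $G_{00}\le g(0)$, and $G_{00}\to g(0)$ in probability as $p\to0$. Equation (22) then gives $W=g(\Sigma_*)$ with $\Sigma_*\sim p/\{1+2g(0)\}$, the value predicted in Ref. [8].

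We turn finally to the spectrum and prove Eq. (7). Let $\mathcal N(\lambda)$ be the mean number, per site, of nonzero eigenvalues below $\lambda$. We show that

$$\mathcal N_{\rm hard}\big(c_0\min(p,1)\big)\le CN^{-4},\qquad\mathcal N_{\rm soft}(\lambda)\le C\big(e^{-c_1p/\sqrt\lambda}+N^{-4}\big),\tag{24}$$

where $c_0,c_1>0$ are absolute constants and $C$ may depend on $p$. The first bound is the gap anticipated in Ref. [7]. Such a gap is known to hold with high probability [15], but we need the rate. The second is an upper bound of the Lifshitz form proposed by Monasson [10].

The periodic lattice contains a Hamiltonian cycle, and deleting bonds cannot raise eigenvalues, so it suffices to treat the ring. There $\lambda_k\ge16/N^2$, and Eq. (7) follows by integrating Eq. (24) against $\lambda^{-3}$.

Consider a ring of $n$ sites with a uniform matching of unit strength, and set $\varepsilon=1/100$. Suppose a set of $k\le n/2$ sites has at most $\varepsilon k$ outgoing edges. Then $k\ge100$. Its outgoing ring bonds determine it up to complement, which leaves at most $2(en/\varepsilon k)^{\varepsilon k}$ candidate sets. The sites matched to the outside can be chosen in at most $(e/\varepsilon)^{\varepsilon k}$ ways. The rest are matched among themselves with probability at most $(k/n)^{(1-\varepsilon)k/2}$.

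The product of these three factors is at most $2(k/n)^{k/4}$, whose sum over $100\le k\le n/2$ is $O(n^{-4})$. By Cheeger's inequality [21], a graph of degree three with edge expansion at least $\varepsilon$ has a gap of at least $c_0=\varepsilon^2/6$. Changing the link strength to $p$ leaves a gap of at least $c_0\min(p,1)$. This proves the first bound.

For the soft network, take a Poisson number of links, of mean $pN^2/\{2(N-p)\}$, with independent uniform ends. Conditioning on the absence of loops and repeated links gives exactly the soft ensemble. This event has limiting probability $e^{-p/2-p^2/4}>0$, so we may work without the conditioning.

List the $n$ link ends $x_a$ in cyclic order, breaking ties at random. They form a ring with a uniform matching, and $n\ge pN/2$ except with exponentially small probability. With probability $1-O(N^{-4})$, this reduced graph has a gap of at least $c_0$.

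Fix an integer $\ell\ge1$, and call the arc from $x_a$ to $x_{a+1}$ long if it has more than $\ell$ bonds. Let $b$ be the total number of bonds in long arcs. Require that $h$ vanish on all long arcs, ends included, and that $\sum_ah_{x_a}=0$. These are at most $2b+1$ linear conditions.

By the Cauchy-Schwarz inequality, the energy of such an $h$ on the reduced graph is at most $\ell\,h\cdot\Gamma h$. Hence $\sum_ah_{x_a}^2\le(\ell/c_0)\,h\cdot\Gamma h$. Applying the same inequality inside the short arcs gives

$$\sum_ih_i^2\le2\ell\sum_ah_{x_a}^2+2\ell^2\,h\cdot\Gamma h\le\frac{4\ell^2}{c_0}\,h\cdot\Gamma h.$$

By the min-max principle, at most $2b$ nonzero eigenvalues lie below $c_0/(4\ell^2)$.

A bond in a long arc has, on one side, at least $\ell/2$ consecutive sites with no link end. Any $k$ given sites have no link end with probability at most $e^{-pk/2}$, so $[b]\le2Ne^{-p\ell/4}$. This proves the second bound in Eq. (24), and with it Eq. (7).

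---

[1] D. J. Watts and S. H. Strogatz, Nature **393**, 440 (1998).

[2] M. E. J. Newman and D. J. Watts, Phys. Lett. A **263**, 341 (1999).

[3] S. F. Edwards and D. R. Wilkinson, Proc. R. Soc. London A **381**, 17 (1982).

[4] M. B. Hastings, Phys. Rev. Lett. **91**, 098701 (2003).

[5] G. Korniss, M. A. Novotny, H. Guclu, Z. Toroczkai, and P. A. Rikvold, Science **299**, 677 (2003).

[6] G. Korniss, M. B. Hastings, K. E. Bassler, M. J. Berryman, B. Kozma, and D. Abbott, arXiv:cond-mat/0508056.

[7] B. Kozma, M. B. Hastings, and G. Korniss, Phys. Rev. Lett. **92**, 108701 (2004); arXiv:cond-mat/0309196.

[8] M. B. Hastings, Eur. Phys. J. B **42**, 297 (2004); arXiv:cond-mat/0407374.

[9] B. Kozma, M. B. Hastings, and G. Korniss, arXiv:0704.2564.

[10] R. Monasson, Eur. Phys. J. B **12**, 555 (1999).

[11] R. Kühn and J. van Mourik, arXiv:1012.0529.

[12] H. L. Frisch and S. P. Lloyd, Phys. Rev. **120**, 1175 (1960).

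[13] R. B. Stinchcombe, J. Phys. C **7**, 179 (1974).

[14] N. Curien and J.-F. Le Gall, Ann. Probab. **45**, 147 (2017).

[15] J. Hermon, A. Sly, and P. Sousi, arXiv:2008.08564; Z. Baran, J. Hermon, A. Šarković, and P. Sousi, arXiv:2306.13077.

[16] Y. Alimohammadi, S. Işık, and A. Saberi, arXiv:2501.11226.

[17] R. Lyons and Y. Peres, *Probability on Trees and Networks* (Cambridge University Press, 2016), Chaps. 2 and 9.

[18] W. Woess, *Random Walks on Infinite Graphs and Groups* (Cambridge University Press, 2000), Sec. 9.

[19] H. Berestycki and L. Nirenberg, Bol. Soc. Bras. Mat. **22**, 1 (1991).

[20] R. P. Feynman, Phys. Rev. **97**, 660 (1955).

[21] B. Mohar, J. Combin. Theory B **47**, 274 (1989).
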